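\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\ddd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Lfirst}{L_{\mathsf{comp1}}}
\newcommand{\Lsecond}{L_{\mathsf{comp2}}}

\title{Companion forms of $\gl$-regular Nijenhuis operators\\
from one ordinary differential equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bolsinov, Konyaev and Matveev proved that a real analytic $\gl$-regular
Nijenhuis operator can locally be brought to the first and to the second
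companion form. Their argument relies on the solvability theory of
overdetermined PDE systems. We give a short self-contained proof based on one
scalar ODE with a parameter. Both coordinate systems are read off from its
solution, the first by division with remainder and the second by contour
integration. We also obtain a short proof of their algebraic description of
these operators.
\end{abstract}

\tableofcontents

\section{Basic definitions and main results}\label{sect:main}

Let $L$ be a field of endomorphisms on a manifold $\mathsf M$ of dimension
$n\ge 2$. It is called a \emph{Nijenhuis operator} if the tensor
\[
\mathcal N_L(\eta,\zeta)=L^2[\eta,\zeta]-L[L\eta,\zeta]-L[\eta,L\zeta]+[L\eta,L\zeta]
\]
is zero. It is called \emph{$\gl$-regular} if each tangent space contains a
\emph{cyclic} vector, that is, a vector $\xi$ for which
$\xi,L\xi,\dots,L^{n-1}\xi$ is a basis. Equivalently, the minimal polynomial of
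$L$ at each point equals its characteristic polynomial
\[
\chi=\det(\lambda\Id-L)=\lambda^n-f_1\lambda^{n-1}-\dots-f_n .
\]
The eigenvalues may be complex, and their multiplicities may vary from point to
point. The \emph{first} and \emph{second companion matrices} of $\chi$ are
\[
\Lfirst=\begin{pmatrix}
f_1&1&&\\ \vdots&&\ddots&\\ f_{n-1}&&&1\\ f_n&0&\dots&0
\end{pmatrix},
\qquad
\Lsecond=\begin{pmatrix}
0&1&&\\ \vdots&&\ddots&\\ 0&&&1\\ f_n&f_{n-1}&\dots&f_1
\end{pmatrix}.
\]
Our purpose is to give a simple proof of the main theorem of \cite{BKM3}.

\begin{Theorem}[{\cite[Theorem 1.1]{BKM3}}]\label{thm:1}
For a real analytic $\gl$-regular operator $L$, the following conditions are
equivalent in a sufficiently small neighbourhood of a point
$\mathsf p\in\mathsf M$.
\begin{enumerate}
\item[{\rm (i)}] $\mathcal N_L=0$.
\item[{\rm (ii)}] In some coordinates $x^1,\dots,x^n$ the matrix of $L$ is
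$\Lfirst$ and, with the convention $f_{n+1}=0$,
\begin{equation}\label{eq:pde1}
\frac{\partial f_i}{\partial x^j}
=f_i\frac{\partial f_1}{\partial x^{j+1}}+\frac{\partial f_{i+1}}{\partial x^{j+1}},
\qquad 1\le i\le n,\quad 1\le j\le n-1 .
\end{equation}
\item[{\rm (iii)}] In some coordinates $y^1,\dots,y^n$ the matrix of $L$ is
$\Lsecond$, and the form $\omega=f_n\ddd y^1+\dots+f_1\ddd y^n$ satisfies
\begin{equation}\label{eq:pde2}
\ddd\omega=0,\qquad \ddd(L^*\omega)=0 .
\end{equation}
\end{enumerate}
\end{Theorem}

We prove it by writing the coordinates down. Start with any analytic coordinates
$u=(t,s)$, $t=(t^1,\dots,t^{n-1})$, centred at $\mathsf p$ and such that
$\xi=\partial_s$ is cyclic at $\mathsf p$. Extend $L$ holomorphically to small
complex $u$. Let $\Delta\subset\C$ be a closed disc centred at $0$ whose interior
contains the spectrum of $L(\mathsf p)$, and let $\Gamma$ be its boundary.

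Since $\xi$ is cyclic, there are unique polynomials $a_i(u,\lambda)$ of degree
less than $n$ in $\lambda$ such that $\partial_{t^i}=a_i(u,L)\,\xi$. For small
$(t,s)$ and $\lambda$ near $\Delta$, solve the scalar equation
\begin{equation}\label{eq:ode}
\frac{\ddd\sigma}{\ddd\tau}=-\sum_{i=1}^{n-1}t^i\,a_i(\tau t,\sigma,\lambda),
\qquad \sigma(1)=s,\qquad 0\le\tau\le1,
\end{equation}
and put
\[
X(t,s,\lambda)=\sigma(0),\qquad r(\lambda,s)=\chi|_{t=0}.
\]

\begin{Theorem}\label{thm:2}
Let $L$ be a real analytic $\gl$-regular Nijenhuis operator.
\begin{enumerate}
\item Let $P=x^1\lambda^{n-1}+\dots+x^n$ be the remainder of $X$ on division by
$\chi$, that is, the polynomial for which $(X-P)/\chi$ is holomorphic in
$\lambda\in\Delta$. Then $x^1,\dots,x^n$ are real analytic coordinates near
$\mathsf p$ in which $L=\Lfirst$.
\item The functions
\begin{equation}\label{eq:y}
y^k=\frac1{2\pi\ii}\oint_\Gamma\lambda^{k-1}\,Y\,\ddd\lambda,
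\qquad\text{where}\quad Y=\int_0^{X}\frac{\ddd z}{r(\lambda,z)},
\end{equation}
with $k=1,\dots,n$, are real analytic coordinates near $\mathsf p$ in which
$L=\Lsecond$.
\end{enumerate}
\end{Theorem}

\begin{Ex}
Let $L=\Lfirst$ with $f_i=u^i$, where $(u^1,\dots,u^n)=(t,s)$. Then
$a_i=\lambda^{n-i}$, $X=\sum u^i\lambda^{n-i}$ and $r=\lambda^n-s$. Hence
$x^i=u^i$. Further, $Y=-\log(1-X\lambda^{-n})=-\log\det(\Id-\lambda^{-1}L)$, so
that $y^k=\frac1k\tr L^k$. We recover the two coordinate systems singled out in
\cite{BKM3} for differentially non-degenerate operators.
\end{Ex}

Division by $\chi$ also gives a quick proof of the second result of \cite{BKM3},
which solves system \eqref{eq:pde1}. It is not used in the proof of
Theorem~\ref{thm:1}.

\begin{Theorem}[{\cite[Theorem 1.2]{BKM3}}]\label{thm:3}
Let $r(\lambda,s)=\lambda^n-v_1(s)\lambda^{n-1}-\dots-v_n(s)$, where the $v_i$
are real analytic near $0$. There are unique real analytic germs
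$f_1(x),\dots,f_n(x)$ at $x=0$ with the following property. For small $x$, a
$\gl$-regular $n\times n$ matrix $L$ with characteristic polynomial close to
$r(\lambda,0)$ satisfies
\[
r(L,M)=0,\qquad M=x^1L^{n-1}+\dots+x^{n-1}L+x^n\Id,
\]
if and only if this polynomial is $\lambda^n-\sum f_i(x)\lambda^{n-i}$. These
germs solve \eqref{eq:pde1}, and $f_i(0,\dots,0,s)=v_i(s)$.
\end{Theorem}

Section~\ref{sect:motiv} compares our argument with earlier work.
Theorems~\ref{thm:1} and~\ref{thm:2} are proved in Section~\ref{sect:proof1},
and Theorem~\ref{thm:3} in Section~\ref{sect:proof3}.

\section{Motivation and earlier work}\label{sect:motiv}

In \cite{BKM3}, each companion form leads to its own overdetermined quasilinear
system, consisting of $n-1$ vector equations for the coordinate change.
Solvability is obtained from an involutivity criterion of Cartan--K\"ahler type.
The criterion is verified by means of the hierarchies of Lorenzoni and Magri
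\cite{LM} and of differential identities for the $f_i$ established in
\cite{BKM1}. We use none of these results, nor the Cauchy--Kovalevskaya theorem.
Our tools are Cauchy's integral formula and the existence, uniqueness and
holomorphic dependence on parameters of solutions of an ODE.

The idea is easiest to see for
$L=\operatorname{diag}(\lambda_1(w^1),\dots,\lambda_n(w^n))$ with distinct
eigenvalues. First companion coordinates are then the coefficients of the
interpolation polynomial $P$ defined by $P(\lambda_i)=w^i$. When eigenvalues
collide, the separate functions $w^i$ are no longer available. We replace them by
one function $X(u,\lambda)$ whose differential is an eigencovector of $L$
\emph{modulo} $\chi$, and we replace interpolation by division with remainder.
Multiple and complex eigenvalues then need no separate treatment.

Several ingredients are known. The fact that the image of a Nijenhuis operator is
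closed under the Lie bracket is classical, see \cite{KSM,BKM1}. One-forms
depending polynomially on $\lambda$, and their relation to $L-\lambda\Id$, are
standard in the theory of Veronese webs \cite{Turiel,Panasyuk}. There the forms
are integrable for all $\lambda$, whereas ours is in general integrable only
modulo $\chi$. Proposition~\ref{prop:key} below is a special case, with a
parameter, of the splitting theorem for singular foliations
\cite[Section 1.7]{LLR}. We prove it directly by integration along rays, as in
Mayer's classical treatment of the Frobenius theorem and in the method of
Euler-like vector fields \cite{BBLM}. The polynomial $r$ and the operator
$M=P(L)$ come from \cite[Theorem 1.2]{BKM3}. What we believe to be new is the use
of this splitting for $\lambda\Id-L$ to produce both companion forms, together
with the formulas of Theorem~\ref{thm:2}.

In \cite{BKM4}, first and second companion coordinates are identified with
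regular symmetries and regular hierarchies of conservation laws respectively;
their existence at singular points is taken there from \cite{BKM3}. For earlier
existence results on conservation laws see \cite{CGM,GM}, and for an extension to
operator Frobenius algebras see \cite{BKM26}. We evaluate $L$ at complex points,
so analyticity is essential for us, and we make no claim about the smooth version
of Theorem~\ref{thm:1} asked for in \cite{BKM4}.

\section{Proof of Theorems \ref{thm:1} and \ref{thm:2}}\label{sect:proof1}

We begin with the computation that reduces Theorem~\ref{thm:1} to
Theorem~\ref{thm:2}.

\begin{Lemma}\label{lem:torsion}
The operator $\Lfirst$ is Nijenhuis if and only if \eqref{eq:pde1} holds. The
operator $\Lsecond$ is Nijenhuis if and only if \eqref{eq:pde2} holds.
\end{Lemma}

\begin{proof}
For $L=\Lfirst$ we have $L\partial_1=f:=\sum f_i\partial_i$ and
$L\partial_{j+1}=\partial_j$. Hence $\mathcal N_L(\partial_i,\partial_j)=0$ for
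$i,j\ge2$, and $\mathcal N_L(\partial_1,\partial_{j+1})=Lf_{x^{j+1}}-f_{x^j}$.
The vanishing of the last expression is \eqref{eq:pde1}.

For any $L$ and any closed $1$-form $\alpha$, the formula
$\ddd\beta(\eta,\zeta)=\eta\,\beta(\zeta)-\zeta\,\beta(\eta)-\beta([\eta,\zeta])$
gives
\[
\alpha\bigl(\mathcal N_L(\eta,\zeta)\bigr)
=\ddd(L^*\alpha)(L\eta,\zeta)+\ddd(L^*\alpha)(\eta,L\zeta)
-\ddd(L^{*2}\alpha)(\eta,\zeta).
\]
For $L=\Lsecond$ we have $L^*\ddd y^k=\ddd y^{k+1}$ if $k<n$, and
$L^*\ddd y^n=\omega$. So the right hand side is zero for $\alpha=\ddd y^k$ with
$k\le n-2$, and equals $-\ddd\omega$ for $k=n-1$. If $\ddd\omega=0$, it equals
$-\ddd(L^*\omega)$ for $k=n$.
\end{proof}

Thus (ii) and (iii) each imply (i), and the converse implications follow from
Theorem~\ref{thm:2}, which we now prove.

Let $\mathcal O$ be the ring of functions of $(u,\lambda)$ that are holomorphic
near $\{0\}\times\Delta$. Vector fields and forms will have coefficients in
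$\mathcal O$. Brackets and the differential $\ddd$ act on $u$ only, with
$\lambda$ as a parameter. We write $\equiv$ for congruence modulo
$\chi\mathcal O$.

For small $u$, all $n$ roots of $\chi$ lie inside $\Gamma$. Therefore a
polynomial in $\lambda$ that is $\equiv0$ is divisible by $\chi$ as a polynomial.
In particular, remainders are unique. They exist because, for $g\in\mathcal O$,
Cauchy's formula on a circle slightly larger than $\Gamma$ reads
\[
g(\lambda)=\frac1{2\pi\ii}\oint\frac{\chi(\mu)-\chi(\lambda)}{\mu-\lambda}\,
\frac{g(\mu)}{\chi(\mu)}\,\ddd\mu
+\frac{\chi(\lambda)}{2\pi\ii}\oint\frac{g(\mu)\,\ddd\mu}{(\mu-\lambda)\chi(\mu)},
\]
and the first term is a polynomial in $\lambda$ of degree less than $n$.

Put $A=\lambda\Id-L$ and $\theta=\ddd s+\sum a_i\,\ddd t^i$. By the definition of
the $a_i$, this is the $1$-form with $\theta(L^k\xi)=\lambda^k$ for
$0\le k\le n-1$.

\begin{Lemma}\label{lem:F}
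The module $\mathcal F$ of vector fields of the form $A\eta$ is closed under the
Lie bracket, and $\mathcal F=\{\zeta:\theta(\zeta)\equiv0\}$.
\end{Lemma}

\begin{proof}
Since $\mathcal N_A=\mathcal N_L=0$, we have
$[A\eta,A\zeta]=A\bigl([A\eta,\zeta]+[\eta,A\zeta]-A[\eta,\zeta]\bigr)$.

Next, $\theta(AL^k\xi)$ equals $0$ for $k<n-1$, and equals $\chi$ for $k=n-1$ by
the Cayley--Hamilton theorem. So $\theta\equiv0$ on $\mathcal F$. Conversely, for
every $\zeta$ the field $\zeta-\theta(\zeta)\xi$ is a combination of the fields
$(L^k-\lambda^k\Id)\xi\in\mathcal F$. Also
$\chi\xi=A\operatorname{adj}(A)\,\xi\in\mathcal F$. Hence $\theta(\zeta)\equiv0$
implies $\zeta\in\mathcal F$.
\end{proof}

The next statement is the Frobenius theorem for $\theta$ modulo $\chi$.

\begin{Proposition}\label{prop:key}
The function $X$ belongs to $\mathcal O$ and equals $s$ for $t=0$. Moreover,
\begin{equation}\label{eq:key}
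A^*\ddd X\equiv0\qquad\text{and}\qquad \chi=e\cdot r(\lambda,X)
\end{equation}
for some invertible $e\in\mathcal O$.
\end{Proposition}

\begin{proof}
For $t=0$ the solution of \eqref{eq:ode} is the constant $s$. Since $\Delta$ is
compact, the solution exists on $[0,1]$ for all small $(t,s)$ and all $\lambda$
near $\Delta$, and is holomorphic in these variables. Thus $X\in\mathcal O$ and
$X|_{t=0}=s$. We may therefore use $(t,X)$ as coordinates depending on $\lambda$.
In these coordinates
\[
\theta=h\Bigl(\ddd X+\sum b_i\,\ddd t^i\Bigr)
\]
with $b_i,h\in\mathcal O$, and $h$ is invertible because $h|_{t=0}=1$.

Equation \eqref{eq:ode} says that the curve $\tau\mapsto(\tau t,\sigma(\tau))$ is
tangent to $\ker\theta$. The function $X$ is constant on this curve, since
$\tau'\mapsto\sigma(\tau\tau')$ solves \eqref{eq:ode} with
$(\tau t,\sigma(\tau))$ in place of $(t,s)$. So in the new coordinates the rays
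$\tau\mapsto(\tau t,X)$ are tangent to $\ker\theta$, that is,
\begin{equation}\label{eq:radial}
\sum t^ib_i=0 .
\end{equation}

By Lemma~\ref{lem:F}, the module $\mathcal F$ contains the fields
$D_i=\partial_{t^i}-b_i\partial_X$ and $\chi\partial_X$, and hence their brackets
\[
[D_i,\chi\partial_X]=(D_i\chi+\chi\,\partial_Xb_i)\,\partial_X,
\qquad [D_j,D_i]=(D_ib_j-D_jb_i)\,\partial_X .
\]
Applying $\theta$ to them, we get
\[
D_i\chi=g_i\chi,\qquad D_ib_j-D_jb_i=g_{ij}\chi
\]
for some $g_i,g_{ij}\in\mathcal O$. Multiply these relations by $t^i$ and sum
over $i$. By \eqref{eq:radial} we have $\sum t^iD_i=\sum t^i\partial_{t^i}$ and
$\sum_i t^iD_jb_i=-b_j$. Consequently, along the ray $\tau\mapsto(\tau t,X)$,
\[
\frac{\ddd\chi}{\ddd\tau}=\chi\sum_i t^ig_i,\qquad
\frac{\ddd(\tau b_j)}{\ddd\tau}=\tau\chi\sum_i t^ig_{ij},
\]
where $\chi,b_j,g_i,g_{ij}$ are evaluated at $(\tau t,X)$. The first equation
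gives
\[
\chi(\tau t,X)=r(\lambda,X)\exp\int_0^\tau\sum_i t^ig_i(\tau't,X)\,\ddd\tau' .
\]
For $\tau=1$ this is the second relation in \eqref{eq:key}. Substituting it into
the second equation and integrating over $[0,1]$, we see that $b_j$ is a multiple
of $r(\lambda,X)$, so $b_j\equiv0$. Hence
$A^*\ddd X\equiv h^{-1}A^*\theta\equiv0$ by Lemma~\ref{lem:F}.
\end{proof}

We return to the coordinates $u=(t,s)$. Equation \eqref{eq:ode} is invariant
under complex conjugation, so $X(u,\bar\lambda)=\overline{X(u,\lambda)}$ for real
$u$. The same then holds for $P$ and $Y$. It follows that the holomorphic
functions $x^i$ and $y^k$ are real for real $u$.

\medskip\noindent\emph{First companion form.}
Relations \eqref{eq:key} imply $A^*\ddd\chi\equiv0$. As $P$ differs from $X$ by a
multiple of $\chi$, we obtain $A^*\ddd P\equiv0$. But $A^*\ddd P$ is a polynomial
in $\lambda$ of degree at most $n$, whose coefficient of $\lambda^n$ is
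$\ddd x^1$. Therefore
\[
(\lambda-L^*)\,\ddd P=\chi\,\ddd x^1 .
\]
Comparing the coefficients of $\lambda^{n-i}$ gives
$L^*\ddd x^i=f_i\,\ddd x^1+\ddd x^{i+1}$, where $x^{n+1}=0$. In other words,
$JL=\Lfirst J$ for the Jacobi matrix $J=\partial x/\partial u$.

For $t=0$ we have $P=X=s$. So at $\mathsf p$ the vector $J\xi$ is the last
standard basis vector $\mathbf e_n$, and
$JL^k\xi=\Lfirst^k\mathbf e_n=\mathbf e_{n-k}$ for $0\le k\le n-1$. Hence $J$ is
invertible, which proves the first part of Theorem~\ref{thm:2}.

\medskip\noindent\emph{Second companion form.}
The function $Y$ is holomorphic for small $u$ and $\lambda$ near $\Gamma$, since
$r(\lambda,0)\ne0$ there. Define $y^k$ by \eqref{eq:y} for all $k\ge1$. By
\eqref{eq:key}, the form
\[
A^*\ddd Y=\frac{A^*\ddd X}{r(\lambda,X)}=e\,\frac{A^*\ddd X}{\chi}
\]
extends holomorphically to $\Delta$. Cauchy's theorem gives
\[
\ddd y^{k+1}-L^*\ddd y^k
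=\frac1{2\pi\ii}\oint_\Gamma\lambda^{k-1}\,(A^*\ddd Y)\,\ddd\lambda=0 .
\]
By the Cayley--Hamilton theorem it follows that
$L^*\ddd y^n=L^{*n}\ddd y^1=f_n\ddd y^1+\dots+f_1\ddd y^n$. Thus $L=\Lsecond$ in
terms of $y^1,\dots,y^n$, provided that these functions are coordinates.

At $\mathsf p$ we have $\ddd Y(\xi)=1/\chi$, which is
$\lambda^{-n}+O(\lambda^{-n-1})$ at infinity. Hence $\ddd y^k(\xi)$ equals $0$
for $k<n$ and $1$ for $k=n$. The matrix with entries
$\ddd y^k(L^j\xi)=\ddd y^{k+j}(\xi)$, $1\le k\le n$, $0\le j\le n-1$, therefore
has ones on the antidiagonal and zeros above it. So $\ddd y^1,\dots,\ddd y^n$ are
independent at $\mathsf p$. Theorems~\ref{thm:2} and~\ref{thm:1} are proved.
\qed

\section{Proof of Theorem \ref{thm:3}}\label{sect:proof3}

Put $P=\sum x^i\lambda^{n-i}$ and $R(x,\lambda)=r(\lambda,P)$. Choose $\Delta$ so
that its interior contains the roots of $R(0,\lambda)=r(\lambda,0)$. For small
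$x$, the function $R$ has exactly $n$ zeros in $\Delta$ by Rouch\'e's theorem.
Their power sums
$\frac1{2\pi\ii}\oint_\Gamma\lambda^kR_\lambda R^{-1}\,\ddd\lambda$ are
holomorphic in $x$ and real for real $x$. As in the Weierstrass preparation
theorem, we obtain
\[
R=e\chi,\qquad \chi=\lambda^n-f_1(x)\lambda^{n-1}-\dots-f_n(x),
\]
with real analytic $f_i$ and with $e$ holomorphic and nowhere zero near
$\{0\}\times\Delta$.

If the spectrum of a matrix $L$ lies in $\Delta$, then
$r(L,M)=e(x,L)\chi(x,L)$, and $e(x,L)$ is invertible. For $\gl$-regular $L$ this
product vanishes exactly when $\chi(x,\cdot)$ is the characteristic polynomial of
$L$. This gives the existence and uniqueness of the $f_i$. For $x=(0,\dots,0,s)$
we have $R=r(\lambda,s)$, so $f_i=v_i(s)$ there.

Finally, the operator $\partial_{x^j}-\lambda\partial_{x^{j+1}}$ annihilates $P$
and hence $R$. So $\chi_{x^j}-\lambda\chi_{x^{j+1}}$ is divisible by $\chi$. It
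is a polynomial in $\lambda$ of degree at most $n$, whose coefficient of
$\lambda^n$ is $\partial f_1/\partial x^{j+1}$. Therefore
\[
\chi_{x^j}-\lambda\chi_{x^{j+1}}=\frac{\partial f_1}{\partial x^{j+1}}\,\chi ,
\]
and comparing coefficients yields \eqref{eq:pde1}. \qed

\end{document}
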